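\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eone}{E^{\mathrm{1D}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Superconductivity along a magnetic edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strong magnetic field that changes sign across a curve leaves a thin
superconducting layer around that curve. For fields with a jump, and for fields
that vanish linearly, the energy of this layer has been conjectured to be that of
a one-dimensional model. We prove both conjectures, the second on a much larger
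interval than was proposed, by establishing the positivity of a linear operator.
We also classify the entire local minimizers, find the pointwise profile of
Ginzburg--Landau minimizers, and show that the lowest band function of a monotone
magnetic edge has at most one critical point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Type II superconductor in a strong magnetic field is normal in its interior,
but it may remain superconducting in thin layers. One such layer follows the
boundary of the sample. Another follows any curve across which the applied field
changes sign, and this second layer is our subject.

Let $\Omega\subset\R^2$ be bounded, smooth and simply connected, and let
$B_0\in L^\infty(\Omega)$. The Ginzburg--Landau energy of a pair
$(\psi,\mathbf A)\in H^1(\Omega;\mathbb C)\times H^1(\Omega;\R^2)$ in the applied
field $HB_0$ is
\begin{equation}\label{eq:GL}
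\mathcal E[\psi,\mathbf A]=\int_\Omega|(\nabla-i\kappa H\mathbf A)\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4
+(\kappa H)^2|\curl\mathbf A-B_0|^2\,dx .
\end{equation}
Let $\Gamma\subset\Omega$ be an embedded $C^1$ curve without endpoints, with unit
tangent $\tau$ and unit normal $N$, where $(\tau,N)$ is positively oriented. Fix
$b>0$. Two situations have been studied as $\kappa\to\infty$.
\begin{itemize}
\item[(S)] \emph{Magnetic step.} Near $\Gamma$, $B_0=1$ on the side into which
$N$ points and $B_0=a\in[-1,0[$ on the other side. Here $H=b\kappa$, and the
layer has width $\ell=(\kappa H)^{-1/2}$.
\item[(V)] \emph{Vanishing field.} $B_0$ is $C^1$ near $\Gamma$, and on $\Gamma$
we have $B_0=0$ and $\nabla B_0=|\nabla B_0|N\neq0$. Here $H=b\kappa^2$, and the
layer has width $\ell(x)=(\kappa H|\nabla B_0(x)|)^{-1/3}$.
\end{itemize}
In both cases $\lambda(x):=\kappa^2\ell(x)^2$ is independent of $\kappa$, and a
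magnification by $1/\ell$ leads to the following model.

We call \emph{magnetic edge} a non-decreasing function $B:\R\to\R$ with $B(0)=0$
and $tB(t)>0$ for $t\ne0$. We put
\[
A(t)=\int_0^tB\geq0,\qquad
B_\infty=\min\{B(+\infty),-B(-\infty)\}\in\left]0,+\infty\right].
\]
Case (S) corresponds to $B=1$ for $t>0$ and $B=a$ for $t<0$. Case (V) corresponds
to $B(t)=t$. With $D=(\partial_s+iA(t),\partial_t)$ and $\omega\subset\R^2$, let
\begin{equation}\label{eq:G}
\mathcal G(u;\omega)=\int_\omega|Du|^2-\lambda|u|^2+\frac\lambda2|u|^4\,ds\,dt .
\end{equation}
We write $X(\omega)$ for the Hilbert space of functions with
$u,Du\in L^2(\omega)$. For the strip $S_R=\left]-R,R\right[\times\R$ we define
\[
\mathfrak e(\lambda,R)=\inf\{\mathcal G(u;S_R):u\in X(S_R),\ u|_{\partial S_R}=0\},
\qquad
E(\lambda)=\lim_{R\to\infty}\frac{\mathfrak e(\lambda,R)}{2R}.
\]
Up to normalization, $E$ was introduced by Assaad, Kachmar and
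Persson-Sundqvist~\cite{AKP} in case (S), and by Helffer and Kachmar~\cite{HK} in
case (V). Under further regularity assumptions, these papers show that the layer
contributes $\int_\Gamma\ell^{-1}E(\lambda)$ to the leading term of
$\min\mathcal E$. Their results do not give the value of $E(\lambda)$.

The trial states $\phi(t)e^{-i\xi s}$ lead to the functional
\begin{equation}\label{eq:F}
\mathcal F_\xi(\phi)=\int_\R|\phi'|^2+(A-\xi)^2|\phi|^2-\lambda|\phi|^2
+\frac\lambda2|\phi|^4\,dt
\end{equation}
on $\mathcal B^1=\{\phi\in H^1(\R):A\phi\in L^2(\R)\}$. Let $\Eone(\lambda)$ be
its infimum over $(\xi,\phi)\in\R\times\mathcal B^1$. Then $E\le\Eone$. We denote
by $\mu(\xi)$ the lowest eigenvalue of
\[
\mathfrak h(\xi)=-\frac{d^2}{dt^2}+(A(t)-\xi)^2
\]
in $L^2(\R)$, and we set $\beta=\inf\mu$. Both energies vanish for
$\lambda\le\beta$. The question is whether
\begin{equation}\label{eq:conj}
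E(\lambda)=\Eone(\lambda).
\end{equation}
For the step, \eqref{eq:conj} was proposed in~\cite{AKP} for
$\beta<\lambda<|a|$. This interval is not empty~\cite{AK}. The case $a=-1$ reduces
by reflection to the half-plane problem discussed below. For $B(t)=t$,
\eqref{eq:conj} was conjectured in~\cite{HK} for $\beta<\lambda<\mu(0)$, that is,
roughly, for $0.57<\lambda<0.67$. Kachmar and Nasrallah~\cite{KN} studied the
regime $\lambda\to\beta$ and linked $E$ to the one-dimensional functional there.
To our knowledge both conjectures have remained open.

The corresponding question for a constant field in a half-plane goes back to
Pan~\cite{Pan}. There $\beta$ is the de Gennes constant $\Theta_0$. Our starting
point is the following criterion, which originates in~\cite{AH,FH} and is the basis
of the work of Fournais, Helffer and Persson~\cite{FHP}.

\begin{theorem}[\cite{AH,FH,FHP}]\label{thm:crit}
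In the half-plane problem, let $\Theta_0<\lambda<1$ and let $f$ be an optimal
one-dimensional profile. Assume that, for each $\nu\in\R$, the Neumann realization
of $-\frac{d^2}{dt^2}+(t-\nu)^2+\lambda f^2$ in $L^2(\R^+)$ is bounded below by
$\lambda$. Then the energy per unit length of boundary equals
$-\frac\lambda2\|f\|_4^4$.
\end{theorem}

In~\cite{FHP} the assumption is verified for $\lambda\le0.8$ by Temple's
inequality. Correggi and Rougerie~\cite{CR1} later obtained the conclusion for all
$\lambda<1$, and they proved the uniform convergence of the density
in~\cite{CR1,CR2}. They divide the order parameter by the profile, in the manner
of~\cite{LM}, and bound a primitive of the current pointwise by $f^2$.

We carry the criterion over to magnetic edges. Given a minimizer $(\xi,f)$
of~\eqref{eq:F} with $f\geq0$, the relevant operator is
\begin{equation}\label{eq:k}
\mathfrak k_\lambda(\nu)=\mathfrak h(\nu)+\lambda f^2 ,
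\end{equation}
and we call its lowest eigenvalue $\lambda_1(\nu)$. To estimate it we borrow the
primitive of the current from~\cite{CR1}. The proof of the pointwise bound given
there relies on the field being constant and larger than $\lambda$, whereas a
continuous edge always contains a region where $|B|<\lambda$. The new ingredient,
in Lemma~\ref{lem:sign} and Proposition~\ref{prop:y}, is an argument on sign
changes that works in this region too.

\subsection{Main results}
Our condition on the pair $(B,\lambda)$ involves the field only:
\begin{equation}\label{eq:H}
\bigl(\lambda-|B(t)|\bigr)_+\exp\Bigl(2\Bigl|\int_0^tA\Bigr|\Bigr)
\ \text{ is non-increasing in $|t|$ on each of $\{t>0\}$, $\{t<0\}$.}\tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
Let $B$ be a magnetic edge, let $\beta<\lambda<B_\infty$, and
assume~\eqref{eq:H}.
\begin{itemize}
\item[(i)] The functional~\eqref{eq:F} has exactly one minimizer
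$(\xi_\lambda,f_\lambda)$ with $f_\lambda\geq0$, and $f_\lambda>0$.
\item[(ii)] $\lambda_1(\xi_\lambda)=\lambda$, and $\lambda_1(\nu)>\lambda$ for all
$\nu\neq\xi_\lambda$.
\item[(iii)] There is a constant $C$ such that
$0\le\mathfrak e(\lambda,R)-2R\Eone(\lambda)\le C$ for all $R\geq1$. In
particular,
\[
E(\lambda)=\Eone(\lambda)=-\frac\lambda2\|f_\lambda\|_4^4 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:conj}
The identity~\eqref{eq:conj} holds in the following cases.
\begin{itemize}
\item[(i)] For the step, with any $a\in[-1,0[$ and any $\beta<\lambda<|a|$.
\item[(ii)] For $B(t)=|t|^k\sgn t$, with any $k>0$ and
\[
\beta<\lambda\le\Lambda_k:=\frac{k+2}{2}\,(k+1)^{k/(k+2)} .
\]
\end{itemize}
\end{corollary}

\begin{remark}
Since $\Lambda_1=(27/4)^{1/3}\approx1.89$, the second item goes well beyond the
conjecture of~\cite{HK}. The bound $|a|$ in the first item cannot be increased. For
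$B(t)=t$ the identity~\eqref{eq:conj} fails when $\lambda$ is large (see
Appendix~\ref{app}), and we do not determine the value at which it first fails.
\end{remark}

For $0<\lambda\le\beta$ we set $f_\lambda=0$ and $\xi_\lambda=0$. We call
$u\in H^1_{\rm loc}(\R^2)\cap L^\infty(\R^2)$ a \emph{local minimizer} if
$\mathcal G(u;\omega)\le\mathcal G(u+\phi;\omega)$ for all bounded open $\omega$
and all $\phi\in H^1_0(\omega)$.

\begin{theorem}\label{thm:liouville}
Let $B$ be a magnetic edge, let $0<\lambda<B_\infty$, and assume~\eqref{eq:H}. The
local minimizers are exactly the functions $cf_\lambda(t)e^{-i\xi_\lambda s}$ with
$|c|=1$.
\end{theorem}

This gives a pointwise description of the minimizers of~\eqref{eq:GL}. Let
$j=\im\bigl(\overline\psi(\nabla-i\kappa H\mathbf A)\psi\bigr)$ be the
supercurrent.

\begin{theorem}\label{thm:GL}
Let $\Gamma_0\subset\Gamma$ be compact. Assume that $\lambda(x)<|a|$ in case
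{\rm(S)}, and that $\lambda(x)\le\Lambda_1$ on $\Gamma_0$ in case {\rm(V)}. Let
$(\psi,\mathbf A)$ be any minimizer of $\mathcal E$, and let $T>0$. Then, as
$\kappa\to\infty$,
\begin{align*}
|\psi(x+\ell tN)|&=f_{\lambda(x)}(t)+o(1),\\
\ell\,j(x+\ell tN)&=\bigl(A(t)-\xi_{\lambda(x)}\bigr)f_{\lambda(x)}(t)^2\,\tau+o(1),
\end{align*}
uniformly for $x\in\Gamma_0$ and $|t|\le T$. Here $\ell$, $\tau$ and $N$ are
evaluated at $x$. In particular, if $\lambda(x)>\beta$ on $\Gamma_0$, then $\psi$
has no zeros in this layer for large $\kappa$.
\end{theorem}

The linear version of the argument does not need~\eqref{eq:H}.

\begin{theorem}\label{thm:band}
For every magnetic edge, $\mu$ has at most one critical point. It has one if and
only if $\beta<B_\infty$, and this point is a non-degenerate global minimum.
\end{theorem}

\begin{remark}
For $B(t)=t^k$, the $\mathfrak h(\xi)$ are the Montgomery operators~\cite{M}.
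Uniqueness and non-degeneracy of the minimum for every integer $k\geq1$ were
conjectured in~\cite{HKo,HP}. The cases known to us are $k=1$~\cite{H,HL}, large
odd $k$~\cite{HP}, and even $k$~\cite{FP}. Theorem~\ref{thm:band} gives all odd
$k$. It also contains the uniqueness result of~\cite{AK} for steps.
\end{remark}

Section~\ref{sec:lin} contains two lemmas on linear equations and the proof of
Theorem~\ref{thm:band}. Section~\ref{sec:nonlin} applies them to the non-linear
profile. The operator $\mathfrak k_\lambda(\nu)$ is treated in
Section~\ref{sec:k}, where we prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:conj}. Theorems~\ref{thm:liouville} and~\ref{thm:GL} are proved
in Section~\ref{sec:min}. No numerical computation is used.

\section{The linear problem}\label{sec:lin}

\subsection{Reminder on the band function}
Since $A(t)\to+\infty$ as $|t|\to\infty$, the form domain $\mathcal B^1$ of
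$\mathfrak h(\xi)$ is compactly embedded in $L^2\cap L^4$. The space
$C_c^\infty(\R)$ is dense in it. The eigenvalue $\mu(\xi)$ is simple, and both
$\mu(\xi)$ and its positive normalized eigenfunction $v_\xi$ are analytic in
$\xi$. The Feynman--Hellmann formula reads
\begin{equation}\label{eq:FH}
\mu'(\xi)=-2\int_\R(A-\xi)v_\xi^2\,dt .
\end{equation}

\begin{lemma}\label{lem:infty}
$\liminf_{|\xi|\to\infty}\mu(\xi)\geq B_\infty$.
\end{lemma}

\begin{proof}
Expanding $\|\phi'\pm(A-\xi)\phi\|_2^2\geq0$ gives
$\langle\phi,\mathfrak h(\xi)\phi\rangle\geq\bigl|\int B|\phi|^2\bigr|$ for
$\phi\in C_c^\infty$. Let $\lambda'<B_\infty$ and $\delta>0$. Choose a smooth
partition $\chi_-^2+\chi_0^2+\chi_+^2=1$ such that $\chi_0$ has compact support,
$\pm B\geq\lambda'$ on the support of $\chi_\pm$, and
$\sum\chi_j'^{\,2}\le\delta$. For large $|\xi|$ we have
$(A-\xi)^2\geq\lambda'$ on the support of $\chi_0$. The IMS formula then gives
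$\mu(\xi)\geq\lambda'-\delta$.
\end{proof}

\subsection{A sum of squares}\label{ssec:sos}
In this subsection and the next, $\xi\in\R$, $W=A-\xi$, and $p$ is a bounded
continuous function. We assume that $f\in\mathcal B^1$ is positive and satisfies
\begin{equation}\label{eq:fp}
-f''+W^2f=pf,\qquad\int_\R Wf^2\,dt=0 .
\end{equation}
Then $f\in C^2$. Following~\cite{CR1}, we introduce
\begin{equation}\label{eq:y}
F(t)=2\int_t^{+\infty}Wf^2,\qquad y=\frac{F}{f^2}.
\end{equation}
Both $f$ and $F$ tend to $0$ at $\pm\infty$.

\begin{lemma}\label{lem:sos}
For $\nu\in\R$ and $\phi\in C_c^\infty(\R)$,
\[
\langle\phi,(\mathfrak h(\nu)-p)\phi\rangle
=\Bigl\|\phi'-\Bigl(\frac{f'}f+(\nu-\xi)y\Bigr)\phi\Bigr\|_2^2
+(\nu-\xi)^2\int_\R(1-y^2)|\phi|^2\,dt .
\]
\end{lemma}

\begin{proof}
Write $\phi=fw$ and $\sigma=\nu-\xi$. By the equation for $f$,
\[
\int|\phi'|^2+(W^2-p)|\phi|^2=\int f^2|w'|^2 .
\]
Also $(A-\nu)^2=W^2-2\sigma W+\sigma^2$ and $F'=-2Wf^2$. An integration by parts
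therefore gives
\[
\langle\phi,(\mathfrak h(\nu)-p)\phi\rangle
=\int f^2|w'|^2-2\sigma F\re(\overline ww')+\sigma^2f^2|w|^2 .
\]
The integrand equals $f^2|w'-\sigma yw|^2+\sigma^2(1-y^2)f^2|w|^2$.
\end{proof}

\subsection{Counting sign changes}
To bound $y$ we use the functions
\[
I(t)=\int_0^tW,\qquad P=e^{-I}(f'+Wf),\qquad K=f^2-F .
\]
The function $P$ is locally Lipschitz. From~\eqref{eq:fp} and $W'=B$ we get
\begin{equation}\label{eq:system}
K'=2fe^IP,\qquad(e^If)'=e^{2I}P,\qquad P'=e^{-I}(B-p)f\quad\text{a.e.}
\end{equation}
Moreover,
\begin{equation}\label{eq:ends}
K(\pm\infty)=0,\qquad e^IP\in L^2(\R),\qquad I(+\infty)=+\infty .
\end{equation}

\begin{lemma}\label{lem:sign}
Assume the following.
\begin{itemize}
\item[(a)] $B>p$ in a neighbourhood of $+\infty$.
\item[(b)] If $t_1<t_2$, $P>0$ on $[t_1,t_2]$ and $B(t_1)>p(t_1)$, then
$B(t_2)\geq p(t_2)$.
\end{itemize}
Then $y<1$ on $\R$.
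\end{lemma}

\begin{proof}
Suppose that $P(t')\le0<P(t'')$ for some $t'<t''$. Between $t''$ and the last zero
of $P$ before it, $P$ is positive and has a positive increment.
By~\eqref{eq:system} there is thus a point $t_1$ with $P(t_1)>0$ and
$B(t_1)>p(t_1)$. Let $[t_1,t_*[$ be the maximal interval starting at $t_1$ on which
$P>0$. By (b) and~\eqref{eq:system}, $P$ is non-decreasing there. Hence
$t_*=+\infty$ and $P\geq P(t_1)$ on $[t_1,+\infty[$. This
contradicts~\eqref{eq:ends}.

It follows that $\{P>0\}=\left]-\infty,t_0\right[$ for some
$t_0\in[-\infty,+\infty]$. On this set $K$ is strictly increasing, and hence
positive. On its complement $K$ is non-increasing. If $K(t)\le0$ for some $t$, then
$t\geq t_0$, and $K(+\infty)=0$ forces $K=0$ on $[t,+\infty[$.
By~\eqref{eq:system} we then have $P=0$ and $B=p$ almost everywhere on this
half-line, which contradicts (a). So $K>0$, that is, $y<1$.
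\end{proof}

\begin{remark}\label{rem:reflect}
The function $-B(-t)$ is also a magnetic edge, with primitive $A(-t)$. For this
edge, $f(-t)$ and $p(-t)$ satisfy~\eqref{eq:fp} with the same $\xi$, and $y(t)$ is
replaced by $-y(-t)$. If the bound $y<1$ is also known for the reflected data, we
therefore have $|y|<1$.
\end{remark}

\subsection{Critical points of $\mu$}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $\mu'(\xi)=0$. By~\eqref{eq:FH}, the pair $f=v_\xi$, $p=\mu(\xi)>0$
satisfies~\eqref{eq:fp}. Condition (b) holds because $B$ is non-decreasing.

If (a) failed, we would have $B\le p$ everywhere, and $P$ would be non-increasing.
By~\eqref{eq:ends} its limit at $+\infty$ would be $0$. Since $B<p$ for $t<0$, we
would get $P\geq0$ on $\R$ and $P>0$ for $t<0$. Then $K$ would be non-decreasing and
non-constant, contrary to~\eqref{eq:ends}. So (a) holds, and
$\mu(\xi)<B(+\infty)$.

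The same reasoning applies after reflection. Hence $\mu(\xi)<B_\infty$ and $|y|<1$.
Lemma~\ref{lem:sos} and a density argument now give
\[
\mu(\nu)\geq\mu(\xi)+(\nu-\xi)^2\int_\R(1-y^2)v_\nu^2\,dt\qquad(\nu\in\R).
\]
The integral is positive and continuous in $\nu$. Thus $\xi$ is the unique global
minimum point, and $\mu''(\xi)>0$. Conversely, if $\beta<B_\infty$, then $\mu$
attains its infimum by Lemma~\ref{lem:infty}.
\end{proof}

\section{The non-linear profile}\label{sec:nonlin}

In this section $\beta<\lambda<B_\infty$.

\subsection{Existence and first identities}

\begin{proposition}\label{prop:exist}
The functional~\eqref{eq:F} has a minimizer $(\xi,f)$ with $f\geq0$. Every such
minimizer satisfies $0<f\le1$, $\xi>0$,
\begin{equation}\label{eq:EL}
-f''+(A-\xi)^2f=\lambda(1-f^2)f,\qquad\int_\R(A-\xi)f^2\,dt=0,
\end{equation}
and $\Eone(\lambda)=-\frac\lambda2\|f\|_4^4$.
\end{proposition}

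\begin{proof}
Since $\lambda>\beta$, a small multiple of a suitable $v_\xi$ has negative energy.
On the other hand, $\mathcal F_\xi\geq0$ when $\mu(\xi)\geq\lambda$. By
Lemma~\ref{lem:infty}, $\xi$ stays bounded along a minimizing sequence. The set
$\{(A-\xi)^2<2\lambda\}$ then lies in a fixed bounded interval, on which the quartic
term controls $\lambda|\phi|^2$. So the sequence is bounded in
$\R\times\mathcal B^1$. The direct method gives a non-zero minimizer, which we may
replace by its modulus.

Variations of $f$ and of $\xi$ give~\eqref{eq:EL}. A non-negative solution that
vanishes at a point has a double zero there, and so vanishes identically. Hence
$f>0$. At a maximum with $f>1$ the equation would give $f''>0$, so $f\le1$. The
second identity in~\eqref{eq:EL} says that $\xi=\int Af^2/\int f^2$, which is
positive. Testing the equation against $f$ gives the value of the energy.
\end{proof}

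\subsection{A pointwise bound on $y$}
By~\eqref{eq:EL}, we are in the setting of Subsection~\ref{ssec:sos} with
$p=\lambda(1-f^2)$, and $0\le p<\lambda$.

\begin{proposition}\label{prop:y}
If~\eqref{eq:H} holds, then $|y|<1$ on $\R$.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:H} is invariant under the reflection of
Remark~\ref{rem:reflect}, so it is enough to check (a) and (b) in
Lemma~\ref{lem:sign}. Condition (a) follows from $p<\lambda<B_\infty$.

For (b), put
\[
g=e^If,\qquad m=(\lambda-B)_+\,e^{2I}.
\]
We have $B-p=\lambda f^2-(\lambda-B)$ and $f>0$. Therefore, at every point,
\begin{equation}\label{eq:equiv}
B>p\quad\Longleftrightarrow\quad\lambda g^2>m .
\end{equation}
Since $I(t)=\int_0^tA-\xi t$ and $\xi>0$, condition~\eqref{eq:H} implies that $m$
is non-increasing on $]0,+\infty[$.

Now let $P>0$ on $[t_1,t_2]$ and $B(t_1)>p(t_1)$. As $p\geq0$, we have $t_1>0$.
By~\eqref{eq:system}, $g$ increases on $[t_1,t_2]$. Hence
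\[
\lambda g(t_2)^2>\lambda g(t_1)^2>m(t_1)\geq m(t_2),
\]
and~\eqref{eq:equiv} gives $B(t_2)>p(t_2)$.
\end{proof}

\section{The operator $\mathfrak k_\lambda(\nu)$ and the energy}\label{sec:k}

Here and in Subsection~\ref{ssec:entire} we assume $0<\lambda<B_\infty$
and~\eqref{eq:H}. If $\lambda>\beta$, we fix a minimizer $(\xi,f)$ as in
Proposition~\ref{prop:exist} and define $y$ by~\eqref{eq:y}. If $\lambda\le\beta$,
we put $f=0$, $\xi=0$ and $y=1$. In both cases we write
\[
U(s,t)=f(t)e^{-i\xi s}.
\]

\subsection{Positivity}

\begin{proposition}\label{prop:pos}
For all $\nu\in\R$ we have, as quadratic forms on $\mathcal B^1$,
\begin{equation}\label{eq:pos}
\mathfrak k_\lambda(\nu)-\lambda\geq(\nu-\xi)^2(1-y^2)\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda\le\beta$ this says that $\mu(\nu)\geq\lambda$. For $\lambda>\beta$ we
have $\mathfrak k_\lambda(\nu)-\lambda=\mathfrak h(\nu)-p$. The claim then follows
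from Lemma~\ref{lem:sos}, Proposition~\ref{prop:y} and the density of
$C_c^\infty$.
\end{proof}

\subsection{A lower bound on strips}
As in the proof of Theorem~\ref{thm:crit}, we complete the square in the quartic
term. With
\[
q(v;\omega)=\int_\omega|Dv|^2+\lambda(f^2-1)|v|^2,
\]
this gives
\begin{equation}\label{eq:split}
\mathcal G(v;S_R)=2R\Eone(\lambda)+q(v;S_R)+\frac\lambda2\int_{S_R}(|v|^2-f^2)^2 .
\end{equation}
We measure the distance to the one-dimensional state by
\[
\mathfrak d(v)=(1-y^2)\,|(\partial_s+i\xi)v|^2+\frac\lambda2(|v|^2-f^2)^2 .
\]

\begin{lemma}\label{lem:strip}
Let $v\in X(S_R)$, and assume that $v=c_\pm U$ on $\{s=\pm R\}$ for some constants
$c_\pm\in\mathbb C$. Then
\[
\mathcal G(v;S_R)\geq2R\Eone(\lambda)+\int_{S_R}\mathfrak d(v).
\]
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\R^2)$, write
$u(s,t)=(2\pi)^{-1/2}\int\hat u(\nu,t)e^{-i\nu s}\,d\nu$. Plancherel's formula
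and~\eqref{eq:pos} give
\begin{equation}\label{eq:q}
q(u;\R^2)=\int_\R\bigl\langle\hat u(\nu),(\mathfrak k_\lambda(\nu)-\lambda)
\hat u(\nu)\bigr\rangle\,d\nu
\geq\int_{\R^2}(1-y^2)|(\partial_s+i\xi)u|^2 .
\end{equation}
The space $C_c^\infty(\R^2)$ is dense in $X(\R^2)$, see~\cite[Theorem~7.22]{LL}. By
Fatou's lemma, the inequality between the two ends of~\eqref{eq:q} extends to all
$u\in X(\R^2)$.

Extend $v$ to $\{\pm s>R\}$ by $c_\pm\rho(s)U$, where
$\rho(s)=(1-(|s|-R)/M)_+$. Since $\rho$ is real, the equation for $f$ shows that
the two added pieces contribute $(|c_+|^2+|c_-|^2)\|f\|_2^2/M$ to $q$.
Applying~\eqref{eq:q} and letting $M\to\infty$, we find
\[
q(v;S_R)\geq\int_{S_R}(1-y^2)|(\partial_s+i\xi)v|^2 .
\]
It remains to insert this in~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\lambda_1(\xi)=\lambda$, because $f$ is a positive eigenfunction of
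$\mathfrak k_\lambda(\xi)$. Since $|y|<1$, the inequality~\eqref{eq:pos} gives
$\lambda_1(\nu)>\lambda$ for $\nu\neq\xi$. This is (ii).

For any $(\nu,\phi)\in\R\times\mathcal B^1$,
\[
\mathcal F_\nu(\phi)=\Eone(\lambda)
+\langle\phi,(\mathfrak k_\lambda(\nu)-\lambda)\phi\rangle
+\frac\lambda2\int_\R(|\phi|^2-f^2)^2\,dt .
\]
By (ii), a minimizer must have $|\phi|=f$ and $\nu=\xi$. This proves (i).

The lower bound in (iii) is Lemma~\ref{lem:strip} with $c_\pm=0$. The upper bound
follows by using the trial state $\min(1,R-|s|)\,U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For the step we have $B_\infty=|a|$. If $\lambda<|a|$, the function
in~\eqref{eq:H} vanishes for $t\neq0$, so~\eqref{eq:H} holds.

For $B(t)=|t|^k\sgn t$ we have $B_\infty=+\infty$ and $A=|t|^{k+1}/(k+1)$. By
differentiation, \eqref{eq:H} is equivalent to
\[
t^2(\lambda-t^k)\le\frac{k(k+1)}2\qquad\text{for }t>0 .
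\]
The left-hand side is largest at $t^k=z:=2\lambda/(k+2)$, where it equals
$\frac k2z^{(k+2)/k}$. So~\eqref{eq:H} holds if and only if
$\lambda\le\Lambda_k$.
\end{proof}

For $k=1$, the trial function $e^{-t^2/2}$ gives $\mu(0)\le\frac{11}{16}<\Lambda_1$.
The interval conjectured in~\cite{HK} is therefore covered.

\section{The analysis of minimizers}\label{sec:min}

\subsection{Minimizers in the plane}\label{ssec:entire}
A local minimizer solves
\begin{equation}\label{eq:PDE}
-D^2u=\lambda(1-|u|^2)u\qquad\text{in }\R^2,
\end{equation}
where $D^2=(\partial_s+iA)^2+\partial_t^2$. We begin with an Agmon estimate.

\begin{lemma}\label{lem:agmon}
If $u$ is a bounded solution of~\eqref{eq:PDE}, there are $C,\delta>0$ such that
\[
\int_{\{|s-s_0|<1,\ |t|>n\}}|u|^2+|Du|^2\le Ce^{-2\delta n}
\qquad(s_0\in\R,\ n\geq0).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be real, Lipschitz and compactly supported. Testing~\eqref{eq:PDE}
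against $\chi^2u$ gives
\begin{equation}\label{eq:cacc}
\int|D(\chi u)|^2\le\int(\lambda\chi^2+|\nabla\chi|^2)|u|^2 .
\end{equation}
Choose $\lambda'\in\left]\lambda,B_\infty\right[$, and choose $T>0$ with
$|B|\geq\lambda'$ for $|t|\geq T$. Suppose that $\chi=0$ for $|t|\le T$. The
standard inequality $\int|Dv|^2\geq\bigl|\int B|v|^2\bigr|$, used in each
half-plane, then yields
\[
(\lambda'-\lambda)\int\chi^2|u|^2\le\int|\nabla\chi|^2|u|^2 .
\]
Since $u$ is bounded, this remains true for
\[
\chi=\eta(t)\exp\bigl(\delta\min(|t|,2M-|t|)-\delta|s-s_0|\bigr),
\]
where $\eta=0$ for $|t|\le T$ and $\eta=1$ for $|t|\geq T+1$. Here
\[
|\nabla\chi|^2\le4\delta^2\chi^2+2\eta'^{\,2}e^{2\delta(|t|-|s-s_0|)}.
\]
Taking $4\delta^2<\lambda'-\lambda$ and letting $M\to\infty$, we obtain
$\int e^{2\delta(|t|-|s-s_0|)}|u|^2\le C$, uniformly in $s_0$. The bound on $Du$
follows from~\eqref{eq:cacc}, applied with cut-offs of unit squares.
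\end{proof}

\begin{lemma}\label{lem:zero}
If $u$ is a bounded solution of~\eqref{eq:PDE} and $\mathfrak d(u)=0$, then $u=cU$
with $|c|=1$.
\end{lemma}

\begin{proof}
This is clear if $f=0$. Otherwise $1-y^2>0$, so $u=\phi(t)e^{-i\xi s}$ with
$|\phi|=f$. Then $\phi$ and $f$ both solve the linear equation
$-\phi''+W^2\phi=\lambda(1-f^2)\phi$. Their Wronskian is constant. It is also
integrable, because $\phi\in H^1(\R)$ by Lemma~\ref{lem:agmon}. Hence it vanishes,
and $\phi=cf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Lemma~\ref{lem:strip} with $c_\pm=c$ shows that $cU$ is a local minimizer, since
$\mathcal G(cU;S_R)=2R\Eone(\lambda)$.

Conversely, let $u$ be a local minimizer. By Lemma~\ref{lem:agmon},
$u\in X(S_R)$ for all $R$. If $v\in X(S_R)$ is bounded and equals $u$ on
$\partial S_R$, then
\begin{equation}\label{eq:compare}
\mathcal G(u;S_R)\le\mathcal G(v;S_R).
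\end{equation}
To see this, cut off $v-u$ at large $|t|$ and pass to the limit. Below,
$\chi(s)=\min\bigl(1,(R+1-|s|)_+\bigr)$.

\emph{Step 1: $\mathfrak d(u)$ is integrable.} Let $v_1=\chi U+(1-\chi)u$ and
$v_2=\chi u$. By Lemma~\ref{lem:agmon}, the energies of $u$, $v_1$ and $v_2$ on
$S_{R+1}\setminus S_R$ are bounded uniformly in $R$. Lemma~\ref{lem:strip}
and~\eqref{eq:compare} give
\begin{align*}
2(R+1)\Eone(\lambda)+\int_{S_R}\mathfrak d(u)
&\le\mathcal G(v_2;S_{R+1})\le\mathcal G(u;S_{R+1})+C\\
&\le\mathcal G(v_1;S_{R+1})+C\le2R\Eone(\lambda)+C' .
\end{align*}
Hence $\int_{\R^2}\mathfrak d(u)<\infty$.

\emph{Step 2: behaviour at infinity.} The functions $e^{\pm i\xi R}u(s\pm R,t)$
solve~\eqref{eq:PDE} and are uniformly bounded. By interior $W^{2,r}$ estimates,
they converge in $C^1_{\rm loc}$ along some sequence $R\to\infty$. By Step~1 the
limits satisfy $\mathfrak d=0$. By Lemma~\ref{lem:zero} they are of the form
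$e^{i\theta_\pm}U$, with $\theta_\pm\in[0,2\pi[$. Lemma~\ref{lem:agmon} controls the
region of large $|t|$, so along this sequence
\begin{equation}\label{eq:tails}
\|u-e^{i\theta_\pm}U\|_{X(\{R<\pm s<R+1\})}\to0 .
\end{equation}

\emph{Step 3: a sharp comparison.} Let $\vartheta(s)$ be affine on $[-R,R]$ and
equal to $\theta_\pm$ for $\pm s\geq R$. We now take
\[
v_1=\chi e^{i\vartheta}U+(1-\chi)u,\qquad v_2=\chi u+(1-\chi)e^{i\vartheta}U .
\]
By~\eqref{eq:tails}, each of $u$, $v_1$, $v_2$ has energy $2\Eone(\lambda)+o(1)$ on
$S_{R+1}\setminus S_R$. The second identity in~\eqref{eq:EL} gives
\[
\mathcal G(v_1;S_R)=2R\bigl(\Eone(\lambda)+\vartheta'^{\,2}\|f\|_2^2\bigr)
=2R\Eone(\lambda)+O(1/R).
\]
Using Lemma~\ref{lem:strip} and~\eqref{eq:compare} again, we obtain
\begin{align*}
2(R+1)\Eone(\lambda)+\int_{S_R}\mathfrak d(u)
&\le\mathcal G(v_2;S_{R+1})=\mathcal G(u;S_{R+1})+o(1)\\
&\le\mathcal G(v_1;S_{R+1})+o(1)=2(R+1)\Eone(\lambda)+o(1).
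\end{align*}
So $\mathfrak d(u)=0$, and Lemma~\ref{lem:zero} completes the proof.
\end{proof}

\subsection{Minimizers in a domain}
We use the standard consequences of the Ginzburg--Landau equations,
see~\cite{FH}. A minimizer of~\eqref{eq:GL} satisfies $|\psi|\le1$ and
$\|(\nabla-i\kappa H\mathbf A)\psi\|_2\le\kappa\|\psi\|_2$. The induced field
$h=\curl\mathbf A-B_0$ belongs to $H^1_0(\Omega)$, and
$|\nabla h|=|j|/(\kappa H)$. The Sobolev inequality therefore gives
\begin{equation}\label{eq:h}
\|h\|_{L^4(\Omega)}\le C/H .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Take any sequence $\kappa_n\to\infty$, any corresponding minimizers, and any points
$x_n\in\Gamma_0$. It suffices to prove the two estimates at $x_n$ along a
subsequence, so we may assume that $x_n\to x_*\in\Gamma_0$. By the proof of
Corollary~\ref{cor:conj}, \eqref{eq:H} holds for $\lambda(x_n)$ and $\lambda(x_*)$.
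These numbers are also smaller than $B_\infty$.

Introduce the coordinates $x=x_n+\ell(s\tau+tN)$, with $\ell,\tau,N$ evaluated at
$x_n$. The rescaled magnetic field is $B_n=\kappa H\ell^2(B_0+h)$. In both cases
(S) and (V), $\kappa H\ell^2B_0\to B(t)$ in $L^4_{\rm loc}$. Since
$\ell=O(1/\kappa)$, the bound~\eqref{eq:h} gives
\[
\|\kappa H\ell^2h\|_{L^4(ds\,dt)}\le C\kappa\ell^{3/2}\to0 .
\]

On the disc of radius $r_n$, solve $\Delta\varphi_n=B_n-B$ with zero boundary
values. If $r_n\to\infty$ slowly enough, the $W^{2,4}$ norm of $\varphi_n$ tends to
$0$. After a change of gauge on this disc, the rescaled potential is
\[
\mathbf A_n=(-A(t)-\partial_t\varphi_n,\ \partial_s\varphi_n).
\]
It is divergence free and converges locally uniformly to $(-A(t),0)$.

In this gauge the rescaled order parameter $u_n$ satisfies $|u_n|\le1$. It
minimizes
\[
\int|(\nabla-i\mathbf A_n)u|^2-\lambda(x_n)|u|^2+\frac{\lambda(x_n)}2|u|^4
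\]
under perturbations with compact support in the disc. By interior $W^{2,r}$
estimates, a subsequence converges in $C^1_{\rm loc}$. Comparing $u_n$ with
$u_n+\phi$ and passing to the limit, we see that the limit is a local minimizer for
$\lambda(x_*)$. By Theorem~\ref{thm:liouville}, it equals
$cf_{\lambda(x_*)}(t)e^{-i\xi_{\lambda(x_*)}s}$ with $|c|=1$.

The same compactness argument applies to the local minimizers
$f_{\lambda(x_n)}(t)e^{-i\xi_{\lambda(x_n)}s}$. Along a further subsequence they
have the same limit, up to a constant phase. The moduli and the currents of the two
sequences therefore differ by $o(1)$, locally uniformly. At $s=0$ this is the
statement of the theorem.
\end{proof}

\appendix

\section{Comments on the range of $\lambda$}\label{app}

For the step with $\lambda>|a|$, the lowest Landau level in $\{t<0\}$ lies below
$\lambda$. There is then a function of negative energy with compact support in this
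half-plane. For large $R$, the strip $S_R$ contains infinitely many disjoint
magnetic translates of it, and so $\mathfrak e(\lambda,R)=-\infty$. We do not treat
the endpoint $\lambda=|a|$.

For $B(t)=t$ the set $\{(A-\xi)^2<\lambda\}$ has measure at most $4\lambda^{1/4}$.
The integrand in~\eqref{eq:F} is at least $-\lambda/2$ on this set and is
non-negative elsewhere. Hence
\[
\Eone(\lambda)\geq-2\lambda^{5/4}.
\]
For an upper bound on $E$, fill $\{|t|\le\lambda/(2\pi)\}$ with disjoint intervals
$J$ of length $d=2\pi/\sqrt\lambda$. Let $t_J$ be the midpoint of $J$, let
$\nu_J=A(t_J)$, and let
\[
\phi_J=2^{-1/2}\cos\bigl(\pi(t-t_J)/d\bigr)\mathbf 1_J .
\]
Then $\|\phi_J'\|_2^2=\frac\lambda4\|\phi_J\|_2^2$, and $(A-\nu_J)^2\le\lambda/4$
on $J$. This gives $\mathcal F_{\nu_J}(\phi_J)\le-\frac5{64}\lambda d$. Using the
trial state $\sum_J\phi_J(t)e^{-i\nu_Js}$, cut off near $\partial S_R$, we find
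\[
E(\lambda)\le-\frac{5\lambda}{64}\Bigl(\frac\lambda\pi-d\Bigr).
\]
So~\eqref{eq:conj} is false for large $\lambda$, and some restriction such
as~\eqref{eq:H} is necessary in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AH} Y.~Almog and B.~Helffer, The distribution of surface superconductivity
along the boundary: on a conjecture of X.~B.~Pan, \emph{SIAM J. Math. Anal.} 38
(2007).

\bibitem{AK} W.~Assaad and A.~Kachmar, Lowest energy band function for magnetic
steps, \emph{J. Spectr. Theory} 12 (2022).

\bibitem{AKP} W.~Assaad, A.~Kachmar and M.~Persson-Sundqvist, The distribution of
superconductivity near a magnetic barrier, \emph{Comm. Math. Phys.} 366 (2019).

\bibitem{CR1} M.~Correggi and N.~Rougerie, On the Ginzburg--Landau functional in the
surface superconductivity regime, \emph{Comm. Math. Phys.} 332 (2014).

\bibitem{CR2} M.~Correggi and N.~Rougerie, Boundary behavior of the Ginzburg--Landau
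order parameter in the surface superconductivity regime, \emph{Arch. Ration. Mech.
Anal.} 219 (2016).

\bibitem{FH} S.~Fournais and B.~Helffer, \emph{Spectral Methods in Surface
Superconductivity}, Birkh\"auser, 2010.

\bibitem{FHP} S.~Fournais, B.~Helffer and M.~Persson, Superconductivity between
$H_{C_2}$ and $H_{C_3}$, \emph{J. Spectr. Theory} 1 (2011).

\bibitem{FP} S.~Fournais and M.~Persson Sundqvist, A uniqueness theorem for higher
order anharmonic oscillators, \emph{J. Spectr. Theory} 5 (2015).

\bibitem{H} B.~Helffer, The Montgomery model revisited, \emph{Colloq. Math.} 118
(2010).

\bibitem{HK} B.~Helffer and A.~Kachmar, The Ginzburg--Landau functional with
vanishing magnetic field, \emph{Arch. Ration. Mech. Anal.} 218 (2015).

\bibitem{HKo} B.~Helffer and Y.~A.~Kordyukov, Spectral gaps for periodic
Schr\"odinger operators with hypersurface magnetic wells: analysis near the bottom,
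\emph{J. Funct. Anal.} 257 (2009).

\bibitem{HL} B.~Helffer and M.~L\'eautaud, On critical points of eigenvalues of the
Montgomery family of quartic oscillators, \emph{Indiana Univ. Math. J.} 73 (2024).

\bibitem{HP} B.~Helffer and M.~Persson, Spectral properties of higher order
anharmonic oscillators, \emph{J. Math. Sci.} 165 (2010).

\bibitem{KN} A.~Kachmar and M.~Nasrallah, On the Ginzburg--Landau energy with a
magnetic field vanishing along a curve, \emph{Asymptot. Anal.} 103 (2017).

\bibitem{LM} L.~Lassoued and P.~Mironescu, Ginzburg--Landau type energy with
discontinuous constraint, \emph{J. Anal. Math.} 77 (1999).

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, second edition, American
Mathematical Society, 2001.

\bibitem{M} R.~Montgomery, Hearing the zero locus of a magnetic field,
\emph{Comm. Math. Phys.} 168 (1995).

\bibitem{Pan} X.-B.~Pan, Surface superconductivity in applied magnetic fields above
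$H_{C_2}$, \emph{Comm. Math. Phys.} 228 (2002).

\end{thebibliography}

\end{document}
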